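\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\de}{\setminus}
\title{\bf Tournament Ranking: Equivalence with Cuts and Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tournament is {\em cycle Mengerian} (CM) if minimum feedback arc sets and maximum cycle packings have the same value under all nonnegative integral arc weights. Song, Yang, and Zang recently showed that on a CM tournament with $n$ vertices these two objects can be found in $O(n^9)$ and $O(n^7)$ time, respectively. We prove that the first problem has the same time complexity as the minimum $s$-$t$ cut problem on $n$ vertices, and that the second, apart from the time spent writing down the cycles, has the same complexity as the maximum flow problem. In particular, both are solved by a combinatorial $O(n^3)$ algorithm, which is best possible when the cycles are listed explicitly. For polynomially bounded weights, a minimum feedback arc set can be found in $n^{2+o(1)}$ time. We also recognize CM tournaments, and solve both unweighted problems on them, in $O(n^2)$ time, which is linear in the size of the input.

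\vskip 4mm
\noindent {\bf OR/MS subject classification.} Primary: Programming/graphs.
\end{abstract}

\newpage

\section{Introduction}

Every ranking of the players in a round-robin competition is contradicted by those games in which the winner is placed below the loser. Finding a ranking with the fewest such games is the feedback arc set problem on tournaments. This paper concerns the weighted form of the problem and its dual, on the tournaments for which the two always have equal optima.

Let $G=(V,A)$ be a digraph and let $w\in\mathbb Z_+^A$. Paths and cycles are always directed. A {\em feedback arc set} (FAS) is a set of arcs that meets every cycle, and $\tau_w(G)$ is the least weight of an FAS. A {\em cycle packing} $y$ gives each cycle $C$ a multiplicity $y(C)\in\mathbb Z_+$ so that $\sum_{C\ni e}y(C)\le w(e)$ for every arc $e$. Its {\em size} is $\sum_C y(C)$, and $\nu_w(G)$ is the largest possible size. We call the vector $(\sum_{C\ni e}y(C): e\in A)$ the {\em load} of $y$. The {\em length} of $y$ is $\sum_{C:\,y(C)>0}|C|$, the space needed to list its distinct cycles. Always $\nu_w(G)\le\tau_w(G)$, and $G$ is {\em cycle Mengerian} (CM) if equality holds for every $w\in\mathbb Z_+^A$.

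On general tournaments the FAS problem is $NP$-hard, by results of Alon \cite{Alon} and of Charbit, Thomass\'e, and Yeo \cite{CTY}; Kenyon-Mathieu and Schudy \cite{KS} gave an approximation scheme for the unweighted problem. Chen, Ding, Zang, and Zhao identified four small digraphs, denoted by $K_{3,3}$, $K_{3,3}'$, $M_5$, and $M_5^*$, as the only obstructions to the min-max relation. A tournament having none of them as a subgraph is said to be {\em M\"obius-free}.

\begin{theorem}[Chen et al. \cite{CDZZ1,CDZZ2}]\label{thm:CM}
A tournament is CM if and only if it is M\"obius-free.
\end{theorem}

Song, Yang, and Zang \cite{SYZ} supplied combinatorial algorithms to go with this theorem. On a weighted M\"obius-free tournament with $n$ vertices, they find a minimum FAS in $O(n^9)$ time and a maximum cycle packing in $O(n^7)$ time. These are the best bounds we know of. Our first result lowers both exponents to three. As in \cite{SYZ}, an arithmetic operation takes unit time.

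\begin{theorem}\label{thm:cubic}
For every M\"obius-free tournament $T=(V,A)$ on $n$ vertices and every $w\in\mathbb Z_+^A$, a deterministic combinatorial algorithm finds a minimum FAS and a maximum cycle packing in $O(n^3)$ time. There are instances in which every maximum cycle packing has length $\Omega(n^3)$.
\end{theorem}

This lower bound comes only from the size of the output. Our main theorem determines the complexity that remains when the output is small. Call a positive function $M$ {\em regular} if $M(n)/n^2$ is nondecreasing and $M(2n)=O(M(n))$. Networks are directed, and their capacities and flows are integral.

\begin{theorem}\label{thm:main}
For every regular function $M$, the following statements hold:
\begin{itemize}
\item[(i)] A minimum FAS in weighted M\"obius-free tournaments on $n$ vertices can be found in $O(M(n))$ time if and only if a minimum $s$-$t$ cut in arbitrary networks on $n$ vertices can be found in $O(M(n))$ time.
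\item[(ii)] The load of a maximum cycle packing in such tournaments can be found in $O(M(n))$ time if and only if a maximum $s$-$t$ flow in arbitrary networks on $n$ vertices can be found in $O(M(n))$ time. In that case a maximum cycle packing with $O(n^2)$ distinct cycles can be listed in $O(M(n)+L)$ time, where $L$ is its length.
\end{itemize}
\end{theorem}

All our reductions are deterministic and combinatorial, and they turn polynomially bounded data into polynomially bounded data. The maximum flow algorithms of van den Brand et al. \cite{Brand} and Bernstein et al. \cite{BBLST} therefore give the following bounds.

\begin{corollary}\label{cor:fast}
If the weights are bounded by a polynomial in $n$, then a minimum FAS and the load of a maximum cycle packing in a M\"obius-free tournament can be found deterministically in $n^{2+o(1)}$ time. A randomized combinatorial algorithm finds them with high probability in $n^2(\log n)^{O(1)}$ time.
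\end{corollary}

For the original ranking problem, in which all games count equally, no general flow algorithm is needed and the running time is linear in the number of games.

\begin{theorem}\label{thm:linear}
Whether a tournament on $n$ vertices is M\"obius-free can be decided in $O(n^2)$ time. If it is, then an FAS of minimum cardinality and a largest family of arc-disjoint cycles can be found in $O(n^2)$ time.
\end{theorem}

Like \cite{SYZ}, we start from the structure theorem of Chen et al. \cite{CDZZ3}. We also take from \cite{SYZ} the ideas of saturating certain triangles first, of splitting vertices in two, and of completing left-to-right paths into cycles through the horizontal blocks. The main new point is that, once the triangles are removed, the whole packing problem is a single circulation problem with costs $0$ and $\pm1$. This replaces the dynamic program and both rounds of arc-by-arc self-reduction in \cite{SYZ}. It also gives a short derivation of the min-max relation of \cite{CDZZ2} from the structure theorem, except for components with at most six vertices. Circulations and potentials have been used for other min-max theorems on cycles; see Seb\H{o} \cite{Sebo}. We solve the dual of the circulation problem by divide and conquer, with at most two minimum cuts for each merge. Improving a potential along a cut is a known technique; see Hassin \cite{Hassin}, Murota \cite{Murota}, and Kolmogorov and Shioura \cite{KoS}. The converse reductions rest on Ramachandran's theorem \cite{Ram} that cuts and flows are no easier in acyclic networks.

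Section 2 recalls the structure theorem, finds the structure in linear time, and removes the triangles. Sections 3 and 4 treat FAS's and cycle packings in the digraph that is left, and Section 5 treats unit weights. Section 6 puts these algorithms together and proves the lower bounds.

\section{Preliminaries}

We write $T[X]$ for the subgraph induced by $X$, $\chi_X$ for the indicator vector of $X$, and $r^+$ for $\max\{r,0\}$. For a function $f$ and a set $X$, we put $f(X):=\sum_{x\in X}f(x)$. A {\em triangle} is a cycle of length three.

The structure theorem is presented in \cite{CDZZ3} and in \cite[Theorem 2.1]{SYZ} by a figure; we state the part we need in words. A {\em layout} of a tournament $T=(V,A)$ is an ordered partition
\[(A_1,D_1,A_2,D_2,\ldots,D_{m-1},A_m)\]
of $V$, with $m\ge1$ and with the $D_i$ allowed to be empty, together with {\em join vertices} $v_i\in A_i$. The sets $A_i$ are the {\em vertical blocks}, and the sets $B_i:=D_i\cup\{v_i,v_{i+1}\}$ are the {\em horizontal blocks}. Three conditions are required.
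\begin{itemize}
\item[(L1)] Every strong component of $T[A_i\de v_i]$ is a single vertex or a triangle.
\item[(L2)] Each $T[B_i]$ is of one of the following types:

$\bullet$ $D_i=\emptyset$, with the arc $v_{i+1}v_i$;

$\bullet$ $D_i=\{a_i\}$, with the arcs $v_{i+1}v_i$, $v_{i+1}a_i$, $a_iv_i$;

$\bullet$ $D_i=\{a_i,b_i\}$, with the arcs $v_{i+1}a_i$, $v_{i+1}b_i$, $a_ib_i$, $a_iv_i$, $b_iv_i$, $v_iv_{i+1}$.
\item[(L3)] An arc whose ends lie in no common block goes from the earlier part to the later part.
\end{itemize}

\begin{theorem}[Chen et al. \cite{CDZZ3}]\label{thm:structure}
Every strong M\"obius-free tournament has a layout, with two exceptions $F_1$ and $G_1$, each on at most six vertices.
\end{theorem}

We call the components in (L1) the {\em cells} of $A_i$, and order them so that all arcs between cells go from the earlier to the later. Put $D_0=D_m:=\emptyset$ and $U_i:=A_1\cup D_1\cup\cdots\cup D_{i-1}\cup A_i$. Since an arc from a later part to an earlier part lies in a horizontal block, a layout has the following two properties.
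\begin{itemize}
\item[(P1)] Every arc entering $U_i$ lies in $B_i$ and has head $v_i$.
\item[(P2)] If $X$ consists of all parts before $A_i$ and an initial segment (possibly empty) of the cells of $A_i$, then no arc of $T\de v_i$ enters $X$. In particular, each cell of $A_i$ is a strong component of $T\de v_i$.
\end{itemize}

A layout is found in $O(n^4)$ time in \cite{SYZ}. We need a faster method.

\begin{lemma}\label{lem:layout}
Given a tournament $T$ on $n$ vertices, one can find a layout of $T$, or decide that there is none, in $O(n^2)$ time.
\end{lemma}

\begin{proof}
A {\em state} is a pair $(v,X)$ such that $X\subseteq V\de v$ and no arc of $T\de v$ enters $X$. Let $\sigma_v$ list $V\de v$ in nondecreasing order of indegree in $T\de v$. If $(v,X)$ is a state with $|X|=k$, then these indegrees are less than $k$ on $X$ and at least $k$ elsewhere. So $X$ consists of the first $k$ terms of $\sigma_v$. The first $k$ terms do give a state exactly when their indegrees sum to $\binom k2$. After computing the indegrees in $T$, we can thus find $\sigma_v$, the position of each vertex in it, and all states $(v,X)$ in $O(n)$ time per vertex $v$, by bucket sort. A state is stored as $(v,|X|)$.

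We define two kinds of moves between states. A {\em vertical move} goes from $(v,X)$ to the next larger state $(v,X')$, provided that $|X'\de X|\le3$. Here $X'\de X$ is a strong component of $T\de v$. A {\em horizontal move} goes from a state $(v,X)$ to a state $(u,X\cup D\cup\{v\})$, provided that $D\cup\{u\}$ is disjoint from $X\cup\{v\}$ and that (L2) holds with $(v,D,u)$ in place of $(v_i,D_i,v_{i+1})$.

\smallskip
(1) $T$ has a layout if and only if some sequence of moves leads from a state $(v,\emptyset)$ to a state $(u,V\de u)$.
\smallskip

A layout gives such a sequence by (P2). Conversely, take such a sequence. Let $v_1,\ldots,v_m$ be its successive first coordinates, let $D_1,\ldots,D_{m-1}$ be the sets in its horizontal moves, and let $A_i$ consist of $v_i$ and the vertices added by vertical moves at $v_i$. These sets partition $V$ and satisfy (L1) and (L2). Suppose that $x$ is in an earlier part than $y$ and that no block contains both. If $x\in A_i\de v_i$, then the state $(v_i,U_i\de v_i)$ shows that $xy\in A$. Otherwise $x\in D_i\cup\{v_i\}$ for some $i<m$, and the state $(v_{i+1},U_i\cup D_i)$ shows the same. So (L3) holds, and (1) is proved.

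\smallskip
(2) For each $v$, all horizontal moves from the states $(v,X)$ can be found in $O(n)$ time.
\smallskip

Consider such a move and put $Y:=V\de(X\cup\{v\})$, a final segment of $\sigma_v$. According to the type in (L2), the set of in-neighbors of $v$ in $Y$ is $\{u\}$, $\{u,a\}$, or $\{a,b\}$. In the last two cases the arc between the two vertices determines their roles. In the last case $u$ is the only in-neighbor of $a$ in $Y$. Hence $(D,u)$ is determined by its type, the last one or two in-neighbors of $v$ in $\sigma_v$, and, for the third type, the last in-neighbor of $a$ in $\sigma_v$. This leaves at most three candidates for $(D,u)$, independent of $X$, and they are found in $O(n)$ time.

Fix a candidate satisfying (L2) and a state $(v,X)$. For the move to exist, we need $D\cup\{u\}\subseteq Y$, and we need a state $(u,X')$ with $|X'|=|X|+|D|+1$ and $D\cup\{v\}\subseteq X'$. These conditions can be tested in constant time. They are also sufficient. Indeed, if $X'\ne X\cup D\cup\{v\}$, then there are $x\in X\de X'$ and $y\in X'\de(X\cup D\cup\{v\})$. Since $x\ne u$ and $y\ne v$, the two states force both $xy\in A$ and $yx\in A$, which is impossible. This proves (2).

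The digraph of states and moves is thus built in $O(n^2)$ time. By (1), one search in it finishes the proof.
\end{proof}

From here to the end of Section 5, $T=(V,A)$ is a tournament on $n$ vertices with a given layout, and $w\in\mathbb Z_+^A$. Let $\mathcal R$ be the family of cells that are triangles, regarded as arc sets when convenient. For $S\in\mathcal R$, choose an arc $e_S$ of least weight in $S$ and put $\delta(S):=w(e_S)$. Define
\[G:=T\de\{e_S:S\in\mathcal R\},\qquad c:=w-\sum_{S\in\mathcal R}\delta(S)\chi_S,\qquad \Delta:=\sum_{S\in\mathcal R}\delta(S).\]
We call $(G,c)$ the {\em reduced instance}. Adding $\delta(S)$ copies of each $S\in\mathcal R$ turns a cycle packing in $(G,c)$ into one in $(T,w)$ and raises its size by $\Delta$. This is the reduction used for packings in \cite[Section 2]{SYZ}. The next lemma shows that FAS's can be carried back as well.

\begin{lemma}\label{lem:triangles}
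From an FAS $F'$ of $G$ one can construct, in $O(n^2)$ time, an FAS $F$ of $T$ with $w(F)\le c(F')+\Delta$.
\end{lemma}

\begin{proof}
Put $F_0:=F'\cup\{e_S:S\in\mathcal R\}$ and $K:=T\de F_0$, so that $K$ is acyclic. Mark a vertex of $A_i\de v_i$ if it is reachable from $v_i$ in $K$. A triangle $S\in\mathcal R$ has at most one arc from a marked vertex to an unmarked one, and such an arc is in $F_0$. Select this arc if it exists, and select $e_S$ otherwise. Obtain $F$ from $F_0$ by dropping all unselected arcs of the triangles in $\mathcal R$. Then $F$ meets each $S\in\mathcal R$ exactly once. Since $c(e_S)=0$, we get $w(F)=c(F)+\Delta\le c(F')+\Delta$.

Suppose that $T\de F$ has a cycle $C$. It contains a dropped arc. Let $j$ be the largest index such that $C$ contains a dropped arc in a cell $S$ of $A_j$. As $F$ meets $S$, we have $C\ne S$, and so $C$ passes through $v_j$ by (P2). Traverse $C$ from $v_j$. We claim that every vertex we meet is reachable from $v_j$ in $K$. It suffices to consider a dropped arc $xy$ of $C$ whose tail is reachable. This arc lies in some $A_i$ with $i\le j$, and by (P1) a $v_j$-$x$ path in $K$ passes through $v_i$. So $x$ is marked. Since $xy$ was not selected, $y$ is marked too, and hence is reachable from $v_j$. This proves the claim. The arc of $C$ entering $v_j$ lies in no cell, so it belongs to $K$. Thus $K$ has a cycle, a contradiction.

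To compute the marks, start with $j=m$ and search $K[U_j]$ from $v_j$. Let $h$ be the least index for which $v_h$ is reached. By (P1), the search reaches all of $v_h,\ldots,v_j$ and no vertex of $U_{h-1}$, and for $h\le i\le j$ it reaches exactly the marked vertices of $A_i\de v_i$. If $h>1$, repeat with $j=h-1$. No vertex is reached in two searches, so the total time is $O(n^2)$.
\end{proof}

We now order $V$ linearly. The parts of the layout appear in their given order. In $A_i$, the vertex $v_i$ comes first and is followed by a topological order of the acyclic digraph $G[A_i\de v_i]$. If $|D_i|=2$, then $b_i$ comes before $a_i$. An arc of $G$ is {\em forward} if its tail precedes its head, and {\em backward} otherwise. The backward arcs are thus the arcs from $A_i\de v_i$ to $v_i$ and the arcs of the horizontal blocks other than $v_iv_{i+1}$. Inspection of (L2) gives one more property.
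\begin{itemize}
\item[(P3)] The arcs of $G$ entering any initial segment of the order have at most two distinct heads. If the segment is a union of parts, then at most two arcs enter it.
\end{itemize}

\section{Feedback Arc Sets}

In this section we reduce the FAS problem on the reduced instance to minimum cuts.

\begin{theorem}\label{thm:FAS}
Let $M$ be regular, and suppose that a minimum $s$-$t$ cut in a network on $k$ vertices can be found in $O(M(k))$ time. Then a minimum FAS in $(G,c)$ can be found in $O(M(n))$ time.
\end{theorem}

For a subgraph $H$ of $G$ we build a network $N(H)$, in which every arc has a capacity and a {\em gain} $g$. Each vertex $x$ of $H$ gives two nodes $x'$ and $x''$, and the arcs are as follows.
\begin{center}
\begin{tabular}{l|c|c|c}
element of $H$ & arc of $N(H)$ & capacity & gain\\ \hline
forward arc $xy$ & $x''y'$ & $c(xy)$ & $0$\\
backward arc $xy$ & $x'y''$ & $c(xy)$ & $1$\\
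vertex $x$ & $x'x''$ & $\infty$ & $0$\\
vertex $x$ & $x''x'$ & $\infty$ & $-1$
\end{tabular}
\end{center}
The arcs in the last two rows are the {\em links} at $x$. We identify each arc of $H$ with its copy in $N(H)$.

Every cycle $C$ of $H$ {\em lifts} to a cycle of $N(H)$: insert $x'x''$ where two forward arcs of $C$ meet at $x$, and insert $x''x'$ where two backward arcs meet. The gain of the lift is the number of maximal runs of backward arcs on $C$. Since $C$ has arcs of both kinds, this gain is at least one.

A {\em circulation} is a nonnegative integral function $f$ on the arcs of $N(H)$ that is conserved at every node. Its gain is $g(f):=\sum_a g(a)f(a)$. It is {\em feasible} if it respects the capacities, and {\em clean} if at every vertex it vanishes on at least one link. The key fact is that gain can always be converted into cycles.

\begin{lemma}\label{lem:decompose}
Let $f$ be a clean circulation in $N(H)$. Then the restriction of $f$ to the arcs of $H$ is the sum of the incidence vectors of exactly $g(f)$ closed walks, each made of a nontrivial path of forward arcs followed by a path of backward arcs.
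\end{lemma}

\begin{proof}
Extending $f$ by zero, we may assume that $H=G$. By conservation at $x'$ and at $x''$, we may define
\begin{align*}
p(x)&:=f(\text{forward arcs entering }x)-f(x'x'')=f(\text{backward arcs leaving }x)-f(x''x'),\\
q(x)&:=f(\text{forward arcs leaving }x)-f(x'x'')=f(\text{backward arcs entering }x)-f(x''x').
\end{align*}
Both numbers are nonnegative because $f$ is clean, and $q(V)=g(f)$. The forward arcs and the links $x'x''$ form an acyclic network, on which $f$ is a flow with supply $q(x)$ at $x''$ and demand $p(x)$ at $x'$. Decompose this flow into unit paths in any way. We get a multiset $\mathcal Q$ of $g(f)$ nontrivial forward paths of $G$ which uses each forward arc $e$ exactly $f(e)$ times. Exactly $q(x)$ of these paths start at $x$, and $p(x)$ of them end at $x$.

Let $Q\in\mathcal Q$ run from $x$ to $y$. As $q(x)>0$, the vertex $x$ is the head of a backward arc, so $x\in D_{i-1}\cup\{v_i\}$ for some $i=i(Q)$. Define $j=j(Q)$ by $y\in A_j\cup D_j$. There is no forward arc inside $D_{i-1}$, so $i\le j$. We shall close $Q$ by the following backward paths, called {\em pieces}, taken in this order:

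\smallskip
$\bullet$ a $y$-$v_j$ path, if $y\ne v_j$;

$\bullet$ a $v_{k+1}$-$v_k$ path for each $k=j-1,j-2,\ldots,i$; and

$\bullet$ a $v_i$-$x$ path, if $x\ne v_i$.
\smallskip

\noindent It remains to split $f$, on the backward arcs, into exactly the pieces that $\mathcal Q$ requires.

Let $y\in A_j\de v_j$. No backward arc enters $y$, so $q(y)\ge0$ forces $f(y''y')=0$. Hence $p(y)=f(yv_j)$, read as zero if the arc is absent. This settles the vertical blocks.

Now consider $B_k$. Write $v,u,a,b$ for $v_k,v_{k+1},a_k,b_k$, and let $r$ be the number of $Q\in\mathcal Q$ with $i(Q)\le k<j(Q)$. In $B_k$ we need $r$ paths from $u$ to $v$ and, for each $z\in D_k$, we need $p(z)$ paths from $z$ to $v$ and $q(z)$ paths from $u$ to $z$. Exactly $r+p(D_k)$ members of $\mathcal Q$ leave $U_k$. The restriction of $f$ to $G$ is conserved at every vertex, so (P1) gives

\smallskip
(1) $f(\text{arcs of $B_k$ entering }v)=r+p(D_k)$.
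\smallskip

It is enough to find the $z$-$v$ paths and the $u$-$z$ paths, using each arc $e$ at most $f(e)$ times in all. Indeed, what is then left of $f$ on the backward arcs of $B_k$ is conserved at each $z\in D_k$. So it is an acyclic $u$-$v$ flow, and its value is $r$ by (1).

If $D_k=\emptyset$, there is nothing to find. If $D_k=\{a\}$, then $p(a)\le f(av)$ and $q(a)\le f(ua)$, so single arcs will do. Let $D_k=\{a,b\}$, and put $\alpha:=f(a''a')$ and $\beta:=f(b''b')$. Then
\begin{align*}
q(a)&=f(ua)-\alpha, & p(a)&=f(av)+f(ab)-\alpha,\\
p(b)&=f(bv)-\beta, & q(b)&=f(ub)+f(ab)-\beta.
\end{align*}
The arcs of $B_k$ entering $v$ are $av$ and $bv$, so (1) says that $r=\alpha+\beta-f(ab)$. Hence $f(ab)\le\alpha+\beta$. For $\lambda:=(f(ab)-\alpha)^+$ and $\mu:=(f(ab)-\beta)^+$, it follows that

\smallskip
(2) $\lambda\le\beta$, \ $\mu\le\alpha$, \ and \ $\lambda+\mu\le f(ab)$.
\smallskip

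Take $q(a)$ copies of $ua$ and $p(b)$ copies of $bv$. Take $\lambda$ copies of $abv$ and $p(a)-\lambda=\min\{p(a),f(av)\}$ copies of $av$. Take $\mu$ copies of $uab$ and $q(b)-\mu=\min\{q(b),f(ub)\}$ copies of $ub$. By (2), no arc $e$ is used more than $f(e)$ times.
\end{proof}

\begin{corollary}\label{cor:gain}
If $F$ is an FAS of $H$, then $g(Z)\le|Z\cap F|$ for every cycle $Z$ of $N(H)$.
\end{corollary}

\begin{proof}
If $Z$ consists of the two links at a vertex, then $g(Z)=-1$. Otherwise $\chi_Z$ is a clean circulation, and each of the $g(Z)$ closed walks given by Lemma \ref{lem:decompose} meets $F$.
\end{proof}

For an integral function $\pi$ on the nodes of $N(H)$ and an arc $\xi\eta$, put
\[g_\pi(\xi\eta):=g(\xi\eta)+\pi(\xi)-\pi(\eta).\]
Replacing $g$ by $g_\pi$ does not change the gain of a circulation. We call $\pi$ a {\em potential} if $g_\pi\le0$ on all links; the zero function is an example. For a potential $\pi$, define
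\[\Psi_H(\pi):=\sum_{e\in A(H)}c(e)\,g_\pi(e)^+\qquad\text{and}\qquad F_\pi:=\{e\in A(H):g_\pi(e)>0\},\]
where $A(H)$ is the arc set of $H$. The lift of any cycle of $H$ has positive gain, so $F_\pi$ is an FAS of $H$. A potential minimizing $\Psi_H$ is {\em optimal} for $H$. One exists, because $\Psi_H$ takes values in $\mathbb Z_+$.

Every feasible circulation $f$ and potential $\pi$ satisfy $g(f)=\sum_a g_\pi(a)f(a)\le\Psi_H(\pi)$. Equality holds exactly when
\begin{equation}\label{eq:slack}
f(a)=c(a)\ \text{ if }g_\pi(a)>0,\qquad\text{and}\qquad f(a)=0\ \text{ if }g_\pi(a)<0. \tag{$*$}
\end{equation}
We then call $(f,\pi)$ an {\em optimal pair} for $H$. In this case $\pi$ is optimal, and $f$ forms an optimal pair with every other optimal potential. Moreover, $f$ is clean, since the values of $g_\pi$ on the two links at a vertex sum to $-1$.

Given a potential $\pi$, we form an auxiliary network $N_\pi(H)$ on the nodes of $N(H)$ and two new nodes $s$ and $t$. Keep the arcs with $g_\pi=0$, with their capacities. Delete the arcs with $g_\pi<0$. Replace each arc $e=\xi\eta$ of $F_\pi$ by two arcs $s\eta$ and $\xi t$ of capacity $c(e)$. The arcs leaving $s$ have total capacity $c(F_\pi)\le c(A)$, so in computations $\infty$ may be replaced by $c(A)+1$.

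\begin{lemma}\label{lem:auxiliary}
Let $\pi$ be a potential for $H$. Then the following statements hold:
\begin{itemize}
\item[(i)] For a set $X$ of nodes of $N(H)$, the capacity of the arcs leaving $X\cup\{s\}$ in $N_\pi(H)$ is finite if and only if $\pi+\chi_X$ is a potential. It then equals $\Psi_H(\pi+\chi_X)-\Psi_H(\pi)+c(F_\pi)$.
\item[(ii)] If $\pi$ is optimal, then any maximum $s$-$t$ flow in $N_\pi(H)$ yields an optimal pair $(f,\pi)$.
\item[(iii)] If $\pi$ is optimal, then $c(F_\pi)=\Psi_H(\pi)=\tau_c(H)=\nu_c(H)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Adding $\chi_X$ to $\pi$ changes $g_\pi(\xi\eta)$ by $\chi_X(\xi)-\chi_X(\eta)$. If $g_\pi(\xi\eta)<0$, its positive part stays zero. If $g_\pi(\xi\eta)=0$, its positive part becomes one when $\xi\eta$ leaves $X$, and stays zero otherwise. If $g_\pi(\xi\eta)>0$, its positive part changes by $\chi_X(\xi)+(1-\chi_X(\eta))-1$, which is one less than the number of arcs among $\xi t$ and $s\eta$ that leave $X\cup\{s\}$. Applying this to the links gives the first assertion, and summing over $A(H)$ gives the second.

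(ii) By (i), the minimum cut capacity is $c(F_\pi)$. So a maximum flow saturates all arcs at $s$ and $t$. Let $f$ agree with this flow where $g_\pi=0$, and define $f$ by \eqref{eq:slack} elsewhere. Then $f$ is a feasible circulation.

(iii) Take $f$ from (ii). Choosing a cycle in each walk given by Lemma \ref{lem:decompose}, we get a cycle packing of size $g(f)$. Therefore
\[\tau_c(H)\le c(F_\pi)\le\Psi_H(\pi)=g(f)\le\nu_c(H)\le\tau_c(H).\qedhere\]
\end{proof}

Our task is now to find an optimal potential for $G$. In the next two lemmas, $E$ is a nonempty set of backward arcs of $G$ that are not in $H$, have both ends in $H$, and share a head $z$. We write $H+E$ for the digraph obtained by adding them to $H$. The lemmas show that one shortest path computation and one minimum cut restore optimality, however large the weights in $E$ are.

\begin{lemma}\label{lem:dijkstra}
Suppose that $H$ has $k$ vertices. From an optimal potential $\pi$ for $H$ one can compute, in $O(k^2)$ time, an optimal potential $\pi_1$ for $H$ such that $g_{\pi_1}(e)\le1$ for all $e\in E$.
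\end{lemma}

\begin{proof}
Give each arc $a$ of $N(H)$ the nonnegative length $\ell(a):=g_\pi(a)^+-g_\pi(a)$. Put $h:=\max_{e\in E}g_\pi(e)^+$, and let $d(\xi)$ be the smaller of $h$ and the distance from $z''$ to $\xi$. Dijkstra's algorithm finds $d$ in $O(k^2)$ time. Set $\pi_1:=\pi-d$. Every arc $a=\xi\eta$ of $N(H)$ satisfies $d(\eta)-d(\xi)\le\ell(a)$, and so $g_{\pi_1}(a)\le g_\pi(a)^+$. Hence $\pi_1$ is a potential and is optimal for $H$.

Let $e=x'z''\in E$. Then $g_{\pi_1}(e)=g_\pi(e)-d(x')$, which is at most zero if $d(x')=h$. Otherwise $N(H)$ has a $z''$-$x'$ path $P$ with $\ell(P)=d(x')$. Apply Corollary \ref{cor:gain} to the cycle $P+e$ and the FAS $F_\pi\cup E$ of $H+E$. This gives
\[g_\pi(e)+\sum_{a\in P}g_\pi(a)^+-\ell(P)=g(P+e)\le1+|P\cap F_\pi|\le1+\sum_{a\in P}g_\pi(a)^+.\]
Thus $g_{\pi_1}(e)=g_\pi(e)-\ell(P)\le1$.
\end{proof}

\begin{lemma}\label{lem:onecut}
Let $\pi$ be an optimal potential for $H$ with $g_\pi(e)\le1$ for all $e\in E$. If $X\cup\{s\}$ is the source side of a minimum $s$-$t$ cut in $N_\pi(H+E)$, then $\pi+\chi_X$ is an optimal potential for $H+E$.
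\end{lemma}

\begin{proof}
By Lemma \ref{lem:auxiliary}(i), it suffices to show that $H+E$ has some optimal potential of the form $\pi+\chi_Y$. Let $\pi+\varphi$ be optimal for $H+E$. Adding a constant, we may assume that $\varphi(z'')=0$. Put
\[Y:=\{\xi:\varphi(\xi)\ge0\},\qquad \varphi_1:=\chi_Y-1,\qquad \varphi_2:=\varphi-\varphi_1.\]
Both $\varphi_1(\xi)$ and $\varphi_2(\xi)$ are nondecreasing functions of the integer $\varphi(\xi)$, so their differences along an arc $a$ never have opposite signs. Consequently $g_{\pi+\varphi_1}(a)$ and $g_{\pi+\varphi_2}(a)$ lie between $g_\pi(a)$ and $g_{\pi+\varphi}(a)$, and the two pairs have the same sum. It follows that $\pi+\varphi_1$ and $\pi+\varphi_2$ are potentials. By the convexity of $r\mapsto r^+$, it also follows that
\[\Psi_H(\pi+\varphi_1)+\Psi_H(\pi+\varphi_2)\le\Psi_H(\pi)+\Psi_H(\pi+\varphi).\]
Since $\pi$ is optimal for $H$, we obtain $\Psi_H(\pi+\varphi_1)\le\Psi_H(\pi+\varphi)$.

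Now let $e=x'z''\in E$. If $\varphi(x')\ge0$, then $g_{\pi+\varphi_1}(e)=g_\pi(e)\le g_{\pi+\varphi}(e)$. If $\varphi(x')<0$, then $g_{\pi+\varphi_1}(e)=g_\pi(e)-1\le0$. In both cases $g_{\pi+\varphi_1}(e)^+\le g_{\pi+\varphi}(e)^+$. So $\pi+\varphi_1$ is optimal for $H+E$, and it differs from $\pi+\chi_Y$ by a constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FAS}]
We compute an optimal potential for $G[I]$ recursively, where $I$ is an interval of the vertex order. If $|I|=1$, take the zero potential. If $|I|=k>1$, split $I$ into a left interval $I_1$ and a right interval $I_2$ of sizes $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$, and solve both. Add a constant to the potential on $I_2$ so that its least value equals the greatest value on $I_1$. Let $\pi$ be the union of the two potentials.

Let $H$ be $G[I]$ without the arcs from $I_2$ to $I_1$. Every arc $e$ from $I_1$ to $I_2$ is forward, so $g_\pi(e)\le0$. Thus $\Psi_H(\pi)$ is the sum of the minima of $\Psi_{G[I_1]}$ and $\Psi_{G[I_2]}$, and $\pi$ is optimal for $H$. By (P3), the missing arcs form at most two sets, each with a common head. Add these sets one after the other, using Lemmas \ref{lem:dijkstra} and \ref{lem:onecut}. The result is an optimal potential for $G[I]$.

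This merge uses at most two minimum cuts on $2k+2$ nodes and $O(k^2)$ further steps. By regularity it takes $O(M(k))=O(k^2M(n)/n^2)$ time. The intervals at depth $j$ of the recursion are disjoint and have size at most $\lceil n/2^j\rceil$. So the sum of $k^2$ over all intervals is at most $\sum_{j=0}^{\lceil\log_2n\rceil}n\lceil n/2^j\rceil=O(n^2)$. We therefore obtain an optimal potential $\pi$ for $G$ in $O(M(n))$ time. By Lemma \ref{lem:auxiliary}(iii), $F_\pi$ is a minimum FAS.

The numbers involved stay small. All capacities are at most $c(A)+1$. The quantity $\max\pi-\min\pi+2$ at most doubles when two potentials are united, and again when a set of arcs is added. If each potential is shifted to have minimum zero, its values are thus bounded by a polynomial in $n$.
\end{proof}

\section{Cycle Packings}

By Lemma \ref{lem:auxiliary}(ii), one maximum flow on $2n+2$ nodes extends an optimal potential for $G$ to an optimal pair. In this section we read off a maximum cycle packing from such a pair.

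\begin{theorem}\label{thm:packing}
Let $(f,\pi)$ be an optimal pair for $G$. Then the restriction of $f$ to the arcs of $G$ is the load of a maximum cycle packing in $(G,c)$ with $O(n^2)$ distinct cycles. This packing can be listed in $O(n^2+L)$ time, where $L$ is its length.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:auxiliary}(iii), we have $g(f)=\nu_c(G)$. Each of the $g(f)$ closed walks in Lemma \ref{lem:decompose} must be a cycle. Otherwise one of them would split into two or more cycles, and we would get a packing of size greater than $\nu_c(G)$. So these walks form a maximum cycle packing with the stated load. It remains to carry out the proof of that lemma with multiplicities.

First decompose the forward flow. Start at a node with positive remaining supply, and follow arcs of positive remaining flow until a node with positive remaining demand is met. Give this path the largest possible multiplicity, and subtract it. Each round exhausts an arc, a supply, or a demand. Hence we get $O(n^2)$ distinct paths. If the arcs of positive flow are kept in adjacency lists, each round takes time proportional to the length of its path.

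Next compute the pieces. There is at most one possible piece for each vertex of a vertical block, and there are boundedly many in each horizontal block. The formulas in the proof of Lemma \ref{lem:decompose}, followed by a decomposition of the remaining flow on at most five arcs per block, give all their multiplicities in $O(n^2)$ time.

Finally, take a forward path of positive multiplicity. For each piece it requires, take a piece with the required ends and positive multiplicity. Output the resulting cycle with the least of these multiplicities, and subtract that number from all of them. For any two ends, the number of pieces available remains equal to the number required, so the process continues until no forward path is left. Each round exhausts a forward path or a piece. So there are $O(n^2)$ rounds, and no cycle is output twice. Each round takes time proportional to the length of its cycle.
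\end{proof}

\section{Unit Weights}

When all arcs of $T$ have weight one, graph searches can take the place of the minimum cuts. In this case $c$ is zero on the triangles of $\mathcal R$ and is one on all other arcs, including all backward arcs of $G$.

\begin{theorem}\label{thm:unit}
If $w(e)=1$ for all $e\in A$, then an optimal pair for $G$ can be found in $O(n^2)$ time.
\end{theorem}

We assume unit weights in the two lemmas below.

\begin{lemma}\label{lem:onearc}
Let $H$ be a subgraph of $G$ on $k$ vertices, and let $e$ be a backward arc outside $H$ with both ends in $H$. An optimal pair for $H$ can be turned into one for $H+e$ in $O(k^2)$ time.
\end{lemma}

\begin{proof}
Let $(f,\pi)$ be the given pair, write $e=x'z''$, and set $f(e):=0$. By Lemma \ref{lem:dijkstra}, we may assume that $g_\pi(e)\le1$. If $g_\pi(e)\le0$, then \eqref{eq:slack} already holds for $H+e$. So suppose that $g_\pi(e)=1$. Search from $z''$ along the arcs of $N(H)$ with $g_\pi=0$, using an arc in its own direction if it is unsaturated, and in reverse if it carries flow. Let $X$ be the set of nodes reached.

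If $x'\in X$, send one unit around the cycle formed by $e$ and the path found. This saturates $e$ and preserves \eqref{eq:slack} elsewhere. If $x'\notin X$, replace $\pi$ by $\pi+\chi_X$. Then $g_\pi(e)$ becomes zero. An arc on which $g_\pi$ rises from zero is saturated, and in particular is not a link. An arc on which $g_\pi$ falls from zero carries no flow. Every nonzero value keeps its sign or becomes zero. So $\pi$ is still a potential and \eqref{eq:slack} holds.
\end{proof}

\begin{lemma}\label{lem:onepart}
For each nonempty part $P$ of the layout, an optimal pair for $G[P]$ can be found in $O(|P|^2)$ time.
\end{lemma}

\begin{proof}
If $P=D_i$, start from $f=0$ and $\pi=0$, and add the arc $a_ib_i$, if present, by Lemma \ref{lem:onearc}. So let $P=A_i$, with join vertex $v$ and cells $S_1,\ldots,S_r$. Scan the cells in order. Match each in-neighbor $y$ of $v$ to a still unmatched out-neighbor $x$ of $v$ in an earlier cell, whenever there is one. The resulting triangles $vxy$ are arc-disjoint, and their arcs have capacity one. Their lifts sum to a feasible circulation $f$ whose gain is the number of matched pairs.

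Let $S_j$ be the last cell containing an unmatched in-neighbor of $v$. Let $Y$ consist of $S_1,\ldots,S_{j-1}$ and the in-neighbors of $v$ in $S_j$. If there is no such cell, put $j:=0$ and $Y:=\emptyset$. Define $\pi$ to be zero on $v'$ and on both copies of each vertex of $Y$, and one on all other nodes. This is a potential. An arc of $G[P\de v]$ with $g_\pi>0$ enters $Y$, so it lies within $S_j$ and has capacity zero. Checking the arcs at $v$, we find that $\Psi_{G[P]}(\pi)$ is the number of out-neighbors of $v$ in $S_1,\ldots,S_{j-1}$ plus the number of in-neighbors of $v$ in $S_{j+1},\ldots,S_r$.

By the choice of $j$, all these out-neighbors are matched to vertices in $S_1\cup\cdots\cup S_j$, and all these in-neighbors are matched. They therefore belong to distinct pairs. Hence $g(f)\ge\Psi_{G[P]}(\pi)$, and $(f,\pi)$ is an optimal pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unit}]
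Let $I$ be a union of consecutive parts, with $|I|=k\ge1$. Let $P$ be the part containing a median vertex of $I$. The portions $I_1$ and $I_2$ of $I$ before and after $P$ have at most $k/2$ vertices each. Find optimal pairs for $G[I_1]$ and $G[I_2]$ recursively, and for $G[P]$ by Lemma \ref{lem:onepart}. Shift the three potentials as in the proof of Theorem \ref{thm:FAS}, so that $g_\pi\le0$ on all forward arcs between the three sets, and give these arcs zero flow. This is an optimal pair for $G[I]$ without the backward arcs between the three sets. By (P3) there are at most four such arcs, and we add them by Lemma \ref{lem:onearc}.

Apart from the recursive calls, this takes $O(k^2)$ time. The sets at depth $j$ are disjoint and have size at most $n/2^j$, so the total time is $O(n^2)$.
\end{proof}

\section{General Algorithms}

We now pass to arbitrary M\"obius-free tournaments. The exceptions in Theorem \ref{thm:structure} are covered by the following observation, which is essentially Lemma 5.1 of \cite{SYZ}.

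\begin{lemma}\label{lem:small}
In a weighted M\"obius-free tournament $T$ on at most six vertices, a minimum FAS and a maximum cycle packing can be found in constant time.
\end{lemma}

\begin{proof}
A minimum FAS is found by enumeration. Consider the cycles one at a time, and let $w$ denote the current weights. By Theorem \ref{thm:CM}, some maximum packing contains at least $\alpha$ copies of the current cycle $C$ if and only if $\alpha\le\min_{e\in C}w(e)$ and
\[w(K)-\alpha|K\cap C|\ge\tau_w(T)-\alpha\quad\text{for every FAS }K.\]
The largest such integer $\alpha$ is found in constant time. Take $\alpha$ copies of $C$, and subtract $\alpha\chi_C$ from $w$. By the choice of $\alpha$, no maximum packing at a later stage uses $C$. So $\nu_w(T)=0$ at the end, and the cycles taken form a maximum packing for the original weights.
\end{proof}

All our lower bounds use a single tournament of each order. For $n\ge3$, let $R_n$ have vertices $1,\ldots,n$, the arc $(n,1)$, and the arcs $(i,j)$ for all other pairs $i<j$. Its cycles are the $1$-$n$ paths closed by $(n,1)$. By the max-flow min-cut theorem $R_n$ is CM, and so it is M\"obius-free. The next lemma is a form of Ramachandran's theorem \cite{Ram}. We include a proof because we need to control the number of vertices.

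\begin{lemma}\label{lem:converse}
For a network on $n\ge3$ vertices, the following can be done with $O(n^2)$ additional steps:
\begin{itemize}
\item[(i)] a minimum $s$-$t$ cut can be obtained from a minimum FAS in one weighting of $R_n$; and
\item[(ii)] a maximum $s$-$t$ flow can be obtained from the loads of maximum cycle packings in one weighting of $R_n$ and one of $R_{n+2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Number the vertices so that $s=1$ and $t=n$. We may discard the arcs entering $s$ or leaving $t$. We may also set aside the arc $st$, which lies in every cut and is saturated by every maximum flow.

Suppose first that every arc goes from a smaller vertex to a larger one. Use the capacities as weights on $R_n$, with zero for absent arcs, and give $(n,1)$ a weight exceeding the sum of all the others. A minimum FAS $F$ then avoids $(n,1)$, and the vertices reachable from $1$ in $R_n\de F$ form the source side of a minimum cut. The load of a maximum cycle packing, with $(n,1)$ omitted, is a maximum flow.

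In general, delete each arc $uv$ with $u>v$, and add its capacity $\kappa$ to each of $sv$, $vu$, and $ut$. For any $X$ with $s\in X$ and $t\notin X$, exactly two of these three arcs leave $X$ if $uv$ leaves $X$, and exactly one does otherwise. So the capacity of every cut rises by $\kappa$. The previous paragraph now proves (i). It also gives the maximum flow value $\phi$ of the original network from the load of one packing.

To find a flow of value $\phi$, return to the original network. Replace each arc $uv$ with $u>v$, of capacity $\kappa$, by an arc $vu$ of the same capacity, where flow $r$ on the new arc stands for flow $\kappa-r$ on the old one. Flows of value $\phi$ then correspond to flows in the new network with certain prescribed supplies and demands. Add a vertex $0$ with arcs to the supply vertices, and a vertex $n+1$ with arcs from the demand vertices, using the prescribed amounts as capacities. As a flow of value $\phi$ exists, every maximum flow from $0$ to $n+1$ saturates these arcs. All arcs now go from smaller to larger vertices. After parallel arcs are merged, one packing in $R_{n+2}$ gives the flow.
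\end{proof}

We are ready to prove the theorems of Section 1.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The ``only if'' parts follow from Lemma \ref{lem:converse} and the regularity of $M$.

For the other direction, find the strong components of the tournament in $O(n^2)$ time. They are M\"obius-free and can be treated separately. If their orders are $n_1,n_2,\ldots$, then $\sum_iM(n_i)\le M(n)$ by regularity. Components with at most six vertices are handled by Lemma \ref{lem:small}. So we may assume that $T$ is strong and has at least seven vertices. By Theorem \ref{thm:structure} and Lemma \ref{lem:layout}, we find a layout and the reduced instance $(G,c)$ in $O(n^2)$ time. Lemmas \ref{lem:triangles} and \ref{lem:auxiliary}(iii) give
\begin{equation}\label{eq:minmax}
\tau_w(T)\le\tau_c(G)+\Delta=\nu_c(G)+\Delta\le\nu_w(T)\le\tau_w(T), \tag{$**$}
\end{equation}
so equality holds throughout.

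Suppose that minimum cuts can be found in $O(M(n))$ time. Then Theorem \ref{thm:FAS} gives a minimum FAS in $(G,c)$. Lemma \ref{lem:triangles} turns it into an FAS of $T$, which is minimum by \eqref{eq:minmax}. This proves (i).

Suppose that maximum flows can be found in $O(M(n))$ time. Then so can minimum cuts. The proof of Theorem \ref{thm:FAS} gives an optimal potential for $G$, and Lemma \ref{lem:auxiliary}(ii) extends it to an optimal pair, all in $O(M(n))$ time. Apply Theorem \ref{thm:packing}, and add $\delta(S)$ copies of each $S\in\mathcal R$. By \eqref{eq:minmax}, the result is a maximum cycle packing in $(T,w)$. Its load is known before any cycle is listed, and the listing takes $O(n^2+L)$ time. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
Use Karzanov's $O(n^3)$ maximum flow algorithm \cite{Karzanov} in Theorem \ref{thm:main}. A packing with $O(n^2)$ distinct cycles has length $O(n^3)$, so the upper bound follows.

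For the lower bound we use the familiar obstacle to fast flow decomposition (see \cite{GR}). Let $n\ge4$ and $k:=\lfloor(n-1)/3\rfloor$. In $R_n$, put $X:=\{2,\ldots,k+1\}$ and $Y:=\{k+2,\ldots,2k+1\}$. Give weight one to all arcs from $X$ to $Y$. Give weight $k^2$ to the arcs from $1$ to $X$, the arcs from $Y$ to $2k+2$, and the arcs of the path $2k+2,2k+3,\ldots,n,1$. All other arcs have weight zero. Exactly $k^2$ cycles avoid the arcs of weight zero, one through each arc from $X$ to $Y$. Taking each of them once gives the only maximum packing, and its length exceeds $k^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
A tournament is CM exactly when all its strong components are. By Theorem \ref{thm:CM}, it therefore suffices to test each component. Those with at most six vertices are inspected directly. The derivation of \eqref{eq:minmax} uses only the existence of a layout, so every tournament with a layout is CM. Together with Theorem \ref{thm:structure}, this shows that a larger component is M\"obius-free if and only if it has a layout. Lemma \ref{lem:layout} decides this for all components in $O(n^2)$ time.

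For the two optimization problems, proceed as in the proof of Theorem \ref{thm:main}, but obtain the optimal pair $(f,\pi)$ from Theorem \ref{thm:unit}. Lemma \ref{lem:triangles}, applied to $F_\pi$, gives a minimum FAS. Theorem \ref{thm:packing} and the triangles of $\mathcal R$ give a maximum packing. Its cycles are arc-disjoint, so $L\le\binom n2$, and the total time is $O(n^2)$.
\end{proof}

\end{document}
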